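\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The hypergraph isomorphism game and invariant traces]{The hypergraph isomorphism game, linear algebra and invariant traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baziotis, Chatzinikolaou and Hoefer that the $*$-algebra of the hypergraph isomorphism game, whenever it is non-zero, carries a faithful bi-invariant tracial state. It follows that the algebraic, ${\rm C}^*$-algebraic and quantum commuting notions of hypergraph isomorphism agree. We define the trace by an explicit formula, and read off its positivity and faithfulness from one matrix identity. The argument is finite dimensional linear algebra: it uses no Haar state, no fibre functor and no decomposition into irreducible representations. We also verify directly that the game algebra is a bi-Galois extension, although the construction of the trace does not depend on this.
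\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Non-local games} translate questions about entanglement into questions about algebras. Every synchronous game $\cl G$ has a unital $*$-algebra $\cl A(\cl G)$, given by generators and relations, whose tracial states produce the perfect quantum commuting strategies for $\cl G$ \cite{hmps,psstw}. In general, $\cl A(\cl G)\neq0$ is far from guaranteeing such a strategy, since a non-zero game algebra need not act on any Hilbert space \cite{hmps}.

The \emph{graph isomorphism game} of Atserias et al.\ \cite{amrssv} behaves better. Lupini, Man\v{c}inska and Roberson \cite{lmr} showed that a Hilbert space representation of its algebra already yields a perfect quantum commuting strategy. Brannan et al.\ \cite{bigalois} then showed that it is enough for the algebra to be non-zero.

Baziotis, Chatzinikolaou and Hoefer \cite{bch} introduced a synchronous \emph{hypergraph isomorphism game} for two hypergraphs $\Lambda_1,\Lambda_2$. The quantum automorphism groups of Faross \cite{frs} act on its algebra $\cl O(\Lambda_1,\Lambda_2)$ from the two sides. The main result of \cite{bch} is that this algebra, if non-zero, is a bi-Galois extension with a faithful bi-invariant tracial state and a representation on a Hilbert space \cite[Theorems 4.3, 4.4 and 4.6]{bch}. This supplies the last step in the cycle
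\[
\Lambda_1\cong_{\rm qc}\Lambda_2\ \Longrightarrow\ \Lambda_1\cong_{{\rm C}^*}\Lambda_2\ \Longrightarrow\ \Lambda_1\cong_{A^*}\Lambda_2\ \Longrightarrow\ \Lambda_1\cong_{\rm qc}\Lambda_2 .
\]

The difficulty is to obtain \emph{positivity} from a purely algebraic hypothesis. In \cite{bch}, as in \cite{bigalois}, it comes from the theory of Galois extensions of compact quantum groups \cite{bichon99,brv}, which rests on the Haar state and on the correspondence between Galois extensions and fibre functors. The alternative proofs in \cite[Remark 4.5]{bch} are reductions to \cite{bigalois}. For graphs there are also routes through counts of homomorphisms from planar graphs \cite{mr}. Rollier and Vaes \cite{rv} build unitary $2$-categories from these counts, and cover connected locally finite graphs. Kar, Roberson, Seppelt and Zeman \cite{krsz} avoid quantum groups: they pass from the counts to a strategy through completely positive maps and the convergence of the NPA hierarchy. Their conclusion is the existence of a strategy, rather than of a faithful state on the game algebra.

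In the present work we prove the full statement directly. Let $U$ be a unitary matrix over a non-zero $*$-algebra, and let $Q$ be the orthogonal projection onto those complex vectors $\xi$ for which $U\xi$ is again a complex vector. We call the complex matrix $[U]:=UQ$ the \emph{scalar part} of $U$. If $P$ is the matrix of generators of $\cl O(\Lambda_1,\Lambda_2)$, the trace is given entrywise by
\[
\tau(P^{\otimes k})=[P^{\otimes k}],\qquad k\geq0 .
\]
This is well defined because the defining relations of the algebra are intertwining relations, and scalar parts inherit those. For positivity, let $w$ be the column of all words of length $k$ in the generators. Their Gram matrix $\Gamma=\tau(ww^*)$ turns out to satisfy
\[
\Gamma w=Dw
\]
for a visibly positive definite matrix $D$. This identity forces $\tau$ to be both positive and faithful.

Several ingredients are borrowed. The formula for $\tau$ is modelled on Woronowicz's description of the Haar state by projections onto fixed vectors \cite{wor87}, and writing relations as intertwiners is the viewpoint of Tannaka--Krein duality \cite{wor88}. The closest algebraic proofs of positivity are those of Dijkhuizen and Koornwinder \cite{dk} for Hopf $*$-algebras and of Bichon \cite{bichon99} for Galois extensions, which use orthogonality relations for irreducible comodules. The matrix $\Gamma$ is an analogue of the Choi matrices in \cite{krsz}. Our contribution is to define $\tau$ with no quantum group in the background, and to replace the orthogonality relations, and the structure theory leading to them, by the identity $\Gamma w=Dw$.

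The paper is organised as follows. Section~\ref{s_prelim} fixes notation. Section~\ref{s_game} describes the game and derives the known presentation of its algebra, so that no result of \cite{bch} is needed. Section~\ref{s_trace} contains the new argument and the main results, Theorems~\ref{t_trace} and~\ref{t_equiv}. Section~\ref{s_galois}, which is independent of Section~\ref{s_trace}, establishes the bi-Galois property.

\section{Notation and preliminaries}\label{s_prelim}

Algebras are complex and unital, and their tensor products are algebraic. A linear functional $\tau$ on a $*$-algebra is a \emph{faithful tracial state} if $\tau(1)=1$, $\tau(zz')=\tau(z'z)$ for all $z,z'$, and $\tau(z^*z)>0$ for all $z\neq0$.

\smallskip
\textbf{Matrices over $*$-algebras.} In a non-zero $*$-algebra $\cl A$ we identify $\bb C$ with $\bb C1$, and call a vector or matrix \emph{scalar} if its entries lie in $\bb C$. Linear maps are applied to matrices entrywise. For matrices $U,U'$ over $\cl A$ we set
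\[
\bar U=(U_{ij}^*)_{i,j},\qquad U^*=\bar U^{\top},\qquad U\otimes U'=(U_{ij}U'_{i'j'})_{(i,i'),(j,j')},
\]
and $U^{\otimes0}=(1)$. We call $U$ \emph{unitary} if $U^*U=I$ and $UU^*=I$. Since $U\otimes U'=(U\otimes I)(I\otimes U')$, tensor products of unitaries are unitary. If $U,U'$ are unitary and $S,T$ are scalar, then
\begin{equation}\label{eq_adj}
SU=U'T\quad\Longrightarrow\quad S^*U'=UT^* ,
\end{equation}
as one sees by taking adjoints and multiplying by $U$ on the left and by $U'$ on the right.

A \emph{magic unitary} is a matrix $P=(p_{st})$ with selfadjoint entries such that
\[
\sum_t p_{st}=1=\sum_s p_{st},\qquad p_{st}p_{st'}=\delta_{t,t'}\,p_{st},\qquad p_{st}p_{s't}=\delta_{s,s'}\,p_{st}.
\]
Such a matrix is unitary. If $\cl A\neq0$ it is also square, as its entries can be summed by rows or by columns.

For $U$ over $\cl A$ and $U'$ over $\cl B$, let $U\boxtimes U'$ be the matrix over $\cl A\otimes\cl B$ with entries $\sum_lU_{il}\otimes U'_{lj}$. This is the ordinary product of two matrices whose entries lie in commuting subalgebras. Hence $\boxtimes$ is associative, scalar matrices can be moved across it, and $(U\boxtimes U')^{\otimes k}=U^{\otimes k}\boxtimes U'^{\otimes k}$. If $U$ and $U'$ are magic unitaries, so is $U\boxtimes U'$.

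\smallskip
\textbf{Synchronous games.} A \emph{synchronous game} $\cl G=(X,A,\lambda)$ consists of finite sets $X$ of questions and $A$ of answers, and a function $\lambda:X\times X\times A\times A\to\{0,1\}$ with $\lambda(x,x,a,b)=0$ for $a\ne b$. A \emph{perfect {\rm qc}-strategy} consists of a unit vector $\xi$ in a Hilbert space and POVM's $(E_{x,a})_a$, $(F_{y,b})_b$ on that space, with every $E_{x,a}$ commuting with every $F_{y,b}$, such that $\langle E_{x,a}F_{y,b}\xi,\xi\rangle=0$ whenever $\lambda(x,y,a,b)=0$. The \emph{game algebra} $\cl A(\cl G)$ is the universal $*$-algebra generated by selfadjoint idempotents $e_{x,a}$ subject to
\[
\sum_ae_{x,a}=1,\qquad e_{x,a}e_{y,b}=0\quad\text{if }\lambda(x,y,a,b)=0 .
\]
The following general fact is the only result we quote. It is needed only for the implication from ${\rm qc}$ to ${\rm C}^*$.

\begin{theorem}[{\cite[Theorem 5.5]{psstw}, \cite[Theorem 3.2]{hmps}}]\label{t_sync}
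If a synchronous game $\cl G$ has a perfect {\rm qc}-strategy, then $\cl A(\cl G)$ has a unital $*$-representation on a non-zero Hilbert space.
\end{theorem}

\textbf{Hypergraphs.} A \emph{hypergraph} $\Lambda=(V,E)$ is a finite set $V$ of vertices with a non-empty finite family $E$ of subsets of $V$, called edges. Repeated edges are allowed. A vertex $v$ and an edge $e$ are \emph{incident} if $v\in e$, and $A_\Lambda$ is the $V\times E$ zero--one matrix of this relation. Two distinct vertices are \emph{adjacent} if some edge contains both. Two distinct edges are \emph{adjacent} if they intersect.

\section{The hypergraph isomorphism game}\label{s_game}

\subsection{Game description}
Let $\Lambda_i=(V_i,E_i)$ be hypergraphs and put $Z_i=V_i\sqcup E_i$, $i=1,2$. The game ${\rm HypIso}(\Lambda_1,\Lambda_2)$ of \cite{bch} has $Z_1\sqcup Z_2$ as its set of questions and of answers. Its first rule is:
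\begin{itemize}
\item[(i)] each answer has the same type (vertex or edge) as the question, and lies in the other hypergraph.
\end{itemize}
When (i) holds, Alice's question and answer are, in some order, elements $s\in Z_1$ and $t\in Z_2$. Likewise, Bob's are $s'\in Z_1$ and $t'\in Z_2$. The other rules are:
\begin{itemize}
\item[(ii)] if the questions are a vertex and an edge of the same hypergraph, then $s,s'$ are incident exactly when $t,t'$ are;
\item[(iii)] if the questions have the same type, then $s=s'$ exactly when $t=t'$, and $s,s'$ are adjacent exactly when $t,t'$ are.
\end{itemize}
We denote the game algebra by $\cl O(\Lambda_1,\Lambda_2)$. We write $\Lambda_1\cong_{A^*}\Lambda_2$ if it is non-zero, $\Lambda_1\cong_{{\rm C}^*}\Lambda_2$ if it has a unital $*$-representation on a non-zero Hilbert space, and $\Lambda_1\cong_{\rm qc}\Lambda_2$ if the game has a perfect qc-strategy.

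\subsection{Presentation of the game algebra}
The next lemma is standard (see \cite{amrssv}).

\begin{lemma}\label{l_orth}
Let $P=(p_{st})$ be a magic unitary and $B,C$ be scalar matrices. Then $BP=PC$ if and only if $p_{st}p_{s't'}=0$ whenever $B_{ss'}\neq C_{tt'}$.
\end{lemma}

\begin{proof}
We have $p_{st}\,(BP-PC)_{st'}\,p_{s't'}=(B_{ss'}-C_{tt'})\,p_{st}p_{s't'}$. Summing the left hand side over $t$ and $s'$ gives back $(BP-PC)_{st'}$.
\end{proof}

As in \cite[Remark 4.5]{bch}, we encode $\Lambda_i$ in the real $Z_i\times Z_i$ matrix
\[
B_i=\begin{bmatrix}I_{V_i}&A_{\Lambda_i}\\0&0\end{bmatrix}.
\]
We now recover \cite[Proposition 3.4]{bch}, following the argument given for graphs in \cite{bigalois}.

\begin{proposition}\label{p_pres}
The algebra $\cl O(\Lambda_1,\Lambda_2)$ is the universal $*$-algebra generated by the entries of a $Z_1\times Z_2$ magic unitary $P$ with $B_1P=PB_2$. This relation holds if and only if $P=P_V\oplus P_E$ is block diagonal and $A_{\Lambda_1}P_E=P_VA_{\Lambda_2}$.
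\end{proposition}

\begin{proof}
If $B_1P=PB_2$, then Lemma~\ref{l_orth} with $s=s'$ and $t=t'$ gives $p_{st}=0$ for $s,t$ of different types. The second assertion follows by block multiplication.

In the game algebra, rule (i) says that $e_{x,a}=0$ unless $x,a$ have the same type and lie in different hypergraphs. Let $s\in Z_1$ and $t\in Z_2$. Rules (i) and (iii) give $e_{s,t}e_{t,a}=0$ for $a\neq s$, so $e_{s,t}=e_{s,t}e_{t,s}$. In the same way $e_{t,s}=e_{t,s}e_{s,t}$, and taking adjoints shows that $e_{s,t}=e_{t,s}=:p_{st}$. In terms of $P=(p_{st})$, the defining relations now say that $P$ is a block diagonal magic unitary and that $p_{st}p_{s't'}=0$ if exactly one of the pairs $s,s'$ and $t,t'$ is (a) incident, or (b) adjacent.

For a block diagonal magic unitary, the relations (a) are equivalent to $B_1P=PB_2$ by Lemma~\ref{l_orth}. They imply the relations (b). Indeed, \eqref{eq_adj} gives $B_1^\top P=PB_2^\top$, and hence
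\[
B_1B_1^\top P=PB_2B_2^\top,\qquad B_1^\top B_1P=PB_2^\top B_2 .
\]
The entry of $B_iB_i^\top$ at two distinct vertices counts the edges containing both, and the entry of $B_i^\top B_i$ at two edges counts their common vertices. So (b) follows from Lemma~\ref{l_orth}.
\end{proof}

\subsection{The coactions}
Put $\cl O(\Lambda_i)=\cl O(\Lambda_i,\Lambda_i)$, and let $u$ and $v$ be the generating magic unitaries of $\cl O(\Lambda_1)$ and $\cl O(\Lambda_2)$. These are the Hopf $*$-algebras of the quantum automorphism groups of \cite{frs}, with $\Delta(u)=u\boxtimes u$ and $\varepsilon(u)=I$, and similarly for $v$. Write $\cl O=\cl O(\Lambda_1,\Lambda_2)$. The magic unitaries $u\boxtimes P$ and $P\boxtimes v$ satisfy the relation of Proposition~\ref{p_pres}, so there are unital $*$-homomorphisms
\[
\delta:\cl O\to\cl O(\Lambda_1)\otimes\cl O,\quad\delta(P)=u\boxtimes P,\qquad
\gamma:\cl O\to\cl O\otimes\cl O(\Lambda_2),\quad\gamma(P)=P\boxtimes v .
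\]
By the associativity of $\boxtimes$ and the formula for $\varepsilon$, they are commuting left and right coactions. A functional $\tau$ on $\cl O$ is \emph{bi-invariant} if
\[
(\id\otimes\tau)\delta(z)=\tau(z)1\quad\text{and}\quad(\tau\otimes\id)\gamma(z)=\tau(z)1\qquad(z\in\cl O).
\]

\section{Invariant traces}\label{s_trace}

\subsection{Scalar parts}
Let $U$ be an $N\times N$ unitary matrix over a non-zero $*$-algebra. Set
\[
F(U)=\{\xi\in\bb C^N:\ U\xi\text{ is scalar}\},
\]
and let $Q_U\in M_N(\bb C)$ be the orthogonal projection onto this subspace. The \emph{scalar part} of $U$ is the scalar matrix
\begin{equation}\label{eq_part}
[U]:=UQ_U=\sum_r(U\xi_r)\,\xi_r^*,
\end{equation}
where $(\xi_r)_r$ is any orthonormal basis of $F(U)$.

\begin{lemma}\label{l_nat}
If $U,U'$ are unitary, $S,T$ are scalar and $SU=U'T$, then $S[U]=[U']T$.
\end{lemma}

\begin{proof}
The hypothesis shows that $TF(U)\subseteq F(U')$, and \eqref{eq_adj} shows that $T^*F(U')\subseteq F(U)$. Hence $TQ_U=Q_{U'}TQ_U=Q_{U'}T$, and $S[U]=U'TQ_U=U'Q_{U'}T=[U']T$.
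\end{proof}

\subsection{Construction of the trace}
Assume that $\cl O=\cl O(\Lambda_1,\Lambda_2)\neq0$. Then $P$ is square, and we identify both $Z_1$ and $Z_2$ with $\{1,\dots,n\}$. The entries of $P^{\otimes k}$ are the words of length $k$ in the generators.

\begin{proposition}\label{p_def}
There is a linear functional $\tau$ on $\cl O$ such that $\tau(P^{\otimes k})=[P^{\otimes k}]$ for all $k\geq0$. In particular, $\tau(1)=1$.
\end{proposition}

\begin{proof}
Let $\cl F$ be the free algebra on the entries of an $n\times n$ matrix $Y$ of symbols. The entries of the matrices $Y^{\otimes k}$, $k\geq0$, form a basis of $\cl F$, so $\tilde\tau(Y^{\otimes k})=[P^{\otimes k}]$ defines a functional $\tilde\tau$ on $\cl F$.

Let $\mathbf 1\in\bb C^n$ be the all-one column, and let $m:\bb C^n\otimes\bb C^n\to\bb C^n$ be coordinatewise multiplication. Let $\cl J\subseteq\cl F$ be the ideal of the relations
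\[
Y\mathbf 1=\mathbf 1,\qquad\mathbf 1^\top Y=\mathbf 1^\top,\qquad mY^{\otimes2}=Ym,\qquad Y^{\otimes2}m^\top=m^\top Y,\qquad B_1Y=YB_2 .
\]
The first four are the equations of a magic unitary. The ideal is stable under the involution that fixes each symbol, so $\cl O=\cl F/\cl J$ by Proposition~\ref{p_pres}.

Each of the five relations has the form $SY^{\otimes k}=Y^{\otimes l}T$ with $S,T$ scalar. Multiplying by words on both sides preserves this form, because
\[
Y^{\otimes a}\otimes(SY^{\otimes k}-Y^{\otimes l}T)\otimes Y^{\otimes b}
=(I\otimes S\otimes I)\,Y^{\otimes(a+k+b)}-Y^{\otimes(a+l+b)}\,(I\otimes T\otimes I).
\]
Thus $\cl J$ is spanned by entries of matrices $SY^{\otimes k}-Y^{\otimes l}T$ for which $SP^{\otimes k}=P^{\otimes l}T$. By Lemma~\ref{l_nat}, $\tilde\tau$ vanishes on these entries, and so it descends to $\cl O$.
\end{proof}

\begin{theorem}\label{t_trace}
Let $\Lambda_1,\Lambda_2$ be hypergraphs with $\cl O(\Lambda_1,\Lambda_2)\neq0$. Then $\tau$ is a faithful bi-invariant tracial state, and $\cl O(\Lambda_1,\Lambda_2)$ has an injective unital $*$-representation by bounded operators on a Hilbert space.
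\end{theorem}

\begin{proof}
Since the rows of $P$ sum to $1$, every word is a sum of words that are one letter longer. Any two elements of $\cl O$ therefore lie in the span of the entries of some $U=P^{\otimes k}$. We fix such a $U$, of size $N=n^k$.

The involution reverses words, so $\bar U$ is the conjugate of $U$ by a permutation matrix. Hence $\bar U$ is unitary and has the same entries as $U$. Moreover, $U\otimes\bar U$ and $\bar U\otimes U$ are conjugates of $P^{\otimes2k}$ by permutation matrices, so Lemma~\ref{l_nat} gives
\begin{equation}\label{eq_two}
\tau(U\otimes\bar U)=[U\otimes\bar U],\qquad\tau(\bar U\otimes U)=[\bar U\otimes U].
\end{equation}

\emph{The Gram matrix.} Identify $\bb C^N\otimes\bb C^N$ with $M_N(\bb C)$, with the Hilbert--Schmidt inner product. Then $U\otimes\bar U$ acts by $T\mapsto UTU^*$, so
\[
F(U\otimes\bar U)=\{T:\ UT=SU\text{ for some scalar }S\}=\{T:\ UTU^*\text{ is scalar}\}.
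\]
This space contains $I$ and is closed under adjoints. It therefore has an orthonormal basis $(T_r)_r$ of selfadjoint matrices with $T_1=N^{-1/2}I$. The scalar matrices $S_r=UT_rU^*$ are selfadjoint too. By \eqref{eq_part} and \eqref{eq_two},
\[
\tau(U_{ij}U_{i'j'}^*)=\sum_r(S_r)_{ii'}\,\overline{(T_r)_{jj'}} .
\]
In other words, if $w=(U_{ij})_{(i,j)}$ is the column listing the entries of $U$, then
\begin{equation}\label{eq_gram}
\Gamma:=\tau(ww^*)=\sum_rS_r\otimes\bar T_r .
\end{equation}
In particular, $\Gamma$ is selfadjoint.

\emph{Traciality.} For scalar $S,T$, the equations $UT=SU$ and $\bar U\bar T=\bar S\bar U$ are equivalent. So the same computation applies to $\bar U$, with $\bar T_r,\bar S_r$ in place of $T_r,S_r$. It gives
\[
\tau(U_{i'j'}^*U_{ij})=\overline{\Gamma_{(i',j'),(i,j)}}=\Gamma_{(i,j),(i',j')}=\tau(U_{ij}U_{i'j'}^*).
\]
Thus $\tau(z'z)=\tau(zz')$ for all $z,z'$ in the span of the entries of $U$.

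\emph{Positivity and faithfulness.} The equation $S_rU=UT_r$ reads $(S_r\otimes I)w=(I\otimes\bar T_r)w$. Substituting this in \eqref{eq_gram}, we obtain
\begin{equation}\label{eq_key}
\Gamma w=Dw,\qquad\text{where}\quad D=I\otimes\sum_r\bar T_r^{\,2}\ \geq\ N^{-1}I .
\end{equation}
Multiplying on the right by $w^*$ and applying $\tau$ gives $\Gamma^2=D\Gamma$. Taking adjoints shows that $D$ commutes with $\Gamma$, so \eqref{eq_key} becomes $w=\Gamma D^{-1}w$. Now let $z=c^*w$ with $c$ a scalar column, and put $b=\Gamma c$. Then
\[
z=b^*D^{-1}w,\qquad\tau(zz^*)=b^*D^{-1}\tau(ww^*)\,c=b^*D^{-1}b .
\]
If $z\neq0$, the first equation shows that $b\neq0$, and the second that $\tau(zz^*)>0$.

\emph{Bi-invariance.} Applying $\delta$ to $[U]=UQ_U$ gives $[U]=u^{\otimes k}[U]$. Applying $\gamma$ to $Q_U=[U]^*U$ gives $Q_U=Q_Uv^{\otimes k}$, and hence $[U]=[U]v^{\otimes k}$, as $[U]=[U]Q_U$. Therefore
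\[
(\id\otimes\tau)\delta(U)=u^{\otimes k}[U]=\tau(U),\qquad(\tau\otimes\id)\gamma(U)=[U]v^{\otimes k}=\tau(U).
\]

\emph{The representation.} Let $H$ be the completion of $\cl O$ in the inner product $\langle z,z'\rangle=\tau(z'^*z)$. Left multiplication by a generator $p_{st}$ is symmetric and idempotent, so it extends to an orthogonal projection on $H$. Hence $\cl O$ acts on $H$ by bounded operators. The action is injective, since $z$ maps the vector $1$ to $z$.
\end{proof}

\begin{theorem}\label{t_equiv}
For hypergraphs $\Lambda_1,\Lambda_2$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda_1\cong_{\rm qc}\Lambda_2$;
\item[(ii)] $\Lambda_1\cong_{{\rm C}^*}\Lambda_2$;
\item[(iii)] $\Lambda_1\cong_{A^*}\Lambda_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{t_sync}, and (ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i) On the space $H$ above, let $E_{x,a}$ be left multiplication by $e_{x,a}$ and $F_{y,b}$ be right multiplication by $e_{y,b}$. The latter is an orthogonal projection as well, because $\tau$ is tracial. These operators form commuting POVM's, and $\langle E_{x,a}F_{y,b}1,1\rangle=\tau(e_{x,a}e_{y,b})$ vanishes whenever $\lambda(x,y,a,b)=0$.
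\end{proof}

\begin{remark}
If $F(U\otimes\bar U)=\bb CI$, then \eqref{eq_gram} reads $\Gamma=N^{-1}I$, which is the Schur orthogonality relation. The identity \eqref{eq_key} is a substitute valid for every $U=P^{\otimes k}$. This is why $U$ never has to be decomposed.
\end{remark}

\begin{remark}
The proofs of Proposition~\ref{p_def} and Theorem~\ref{t_trace} use only that $B_1,B_2$ are real matrices. They apply unchanged to a magic unitary subject to any family of relations $B_1P=PB_2$. Taking adjacency matrices recovers the theorem of \cite{bigalois} for classical graphs.
\end{remark}

\section{Bi-Galois extensions}\label{s_galois}

A non-zero $*$-algebra with commuting coactions $\delta$ and $\gamma$ is a \emph{bi-Galois extension} if the linear maps
\[
\kappa_\delta(z\otimes z')=\delta(z)(1\otimes z'),\qquad\kappa_\gamma(z\otimes z')=(z\otimes1)\gamma(z')
\]
are bijective. For completeness we prove this remaining part of the result of \cite{bch}, using the standard formulas for the inverses (cf.\ \cite{bichon99,bigalois}).

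\begin{theorem}
If $\cl O=\cl O(\Lambda_1,\Lambda_2)\neq0$, then $\cl O$ is an $\cl O(\Lambda_1)$--$\cl O(\Lambda_2)$ bi-Galois extension.
\end{theorem}

\begin{proof}
As $P^\top=P^{-1}$, we have $B_2P^\top=P^\top B_1$. Regard $P^\top$ as a magic unitary over the opposite algebra $\cl O^{\rm op}$. There, its $k$-th tensor power has the same entries as $U^*$, where $U=P^{\otimes k}$. The magic unitaries $P\boxtimes P^\top$ and $P^\top\boxtimes P$ commute with $B_1$ and $B_2$ respectively. They therefore define homomorphisms $\alpha:\cl O(\Lambda_1)\to\cl O\otimes\cl O^{\rm op}$ and $\beta:\cl O(\Lambda_2)\to\cl O^{\rm op}\otimes\cl O$ with
\[
\alpha(u^{\otimes k})=U\boxtimes U^*,\qquad\beta(v^{\otimes k})=U^*\boxtimes U\qquad(k\geq0).
\]
View $\alpha$ and $\beta$ as linear maps into $\cl O\otimes\cl O$, and put
\[
\eta_\delta(h\otimes z)=\alpha(h)(1\otimes z),\qquad\eta_\gamma(z\otimes h)=(z\otimes1)\beta(h).
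\]
Both $\kappa_\delta$ and $\eta_\delta$ commute with right multiplication by $1\otimes z$. So it suffices to check that they are mutually inverse on tensors whose second factor is $1$, and indeed
\begin{align*}
\kappa_\delta\eta_\delta(u^{\otimes k}\boxtimes I)&=\kappa_\delta(U\boxtimes U^*)=u^{\otimes k}\boxtimes(UU^*)=u^{\otimes k}\boxtimes I,\\
\eta_\delta\kappa_\delta(U\boxtimes I)&=\eta_\delta(u^{\otimes k}\boxtimes U)=U\boxtimes(U^*U)=U\boxtimes I .
\end{align*}
Likewise, $\kappa_\gamma$ and $\eta_\gamma$ commute with left multiplication by $z\otimes1$, and
\begin{align*}
\kappa_\gamma\eta_\gamma(I\boxtimes v^{\otimes k})&=(U^*U)\boxtimes v^{\otimes k}=I\boxtimes v^{\otimes k},\\
\eta_\gamma\kappa_\gamma(I\boxtimes U)&=(UU^*)\boxtimes U=I\boxtimes U .\qedhere
\end{align*}
\end{proof}

\end{document}
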